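\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\slot}{\operatorname{slot}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Line}{\mathsf{line}}
\newcommand{\Point}{\mathsf{point}}
\newcommand{\DSN}{\textup{\textsc{DSN}}}

\title{The Cost of Uncertainty in\\ Online Directed Steiner Network and Min-Rep}
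\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online Directed Steiner Network (DSN), $k$ terminal pairs arrive one by one in a known $n$-vertex digraph, and each must be connected on arrival by irrevocable edge purchases. A competitive ratio of $k^{1/2+\varepsilon}\polylog n$ is achievable. Hoppenworth, Long, Mahabadi, and Tarnawski recently showed, by a reduction from online Min-Rep, that even computationally unbounded algorithms lose a factor $\exp(\Omega(\sqrt{\log n}))$. Their bound leaves room for a ratio of $k^{o(1)}\polylog n$.

We prove an unconditional lower bound of $k^{1/5-\varepsilon}$ for randomized algorithms against an oblivious adversary, on unit-cost DAGs of size quasipolynomial in $k$. In our construction a single path tests an entire line of a Reed--Muller code. Fingerprints and a convexity identity keep the path consistent as it crosses edges shared with other demands.

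We also break the square-root bound for weighted online Min-Rep, giving a randomized $O(k^{1/3}\log^5 n)$-competitive algorithm with unbounded computation. Hence no choice of code can make the Min-Rep reduction yield an unconditional $\sqrt k$ lower bound when $\log n=k^{o(1)}$.
\end{abstract}

\section{Introduction}

An instance of Directed Steiner Network (\DSN), also known as Directed Steiner Forest, is an $n$-vertex digraph with edge costs and $k$ ordered pairs of terminals. A solution is a set of edges in which the first terminal of every pair reaches the second. In the online version only the graph is given in advance. Each pair must be connected before the next is revealed, and no purchase can be undone.

The basic upper bound is about $\sqrt k$. Chekuri, Even, Gupta, and Segev~\cite{CEGS} obtained an $O(k^{1/2+\varepsilon})$-approximation from junction trees. Chakrabarty, Ene, Krishnaswamy, and Panigrahi~\cite{CEKP} made this approach work online, with ratio $O(k^{1/2+\varepsilon}\polylog n)$. For efficient algorithms, an exponent below $1/4$ would refute ETH~\cite{DM}, and an exponent below $1/2$ would refute the Strongish Planted Clique Hypothesis (SPCH)~\cite{MRS}.

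Much less is understood about the loss that comes only from not knowing the future. Korman's set cover instances~\cite{Korman} force ratio $\Omega(k)$, but they have $k=\Theta(\log n)$, so this loss is absorbed by the factor $\polylog n$. Hoppenworth, Long, Mahabadi, and Tarnawski~\cite{HLMT} proved the first unconditional bound that is not absorbed in this way. On their instances the ratio is $\exp(\Theta(\sqrt{\log k}))$. They ask how far the gap to the polynomial upper bounds can be narrowed, and whether other codes would strengthen their construction. We study the question in the following form: \emph{up to polylogarithmic factors in $n$, what power of $k$ does uncertainty cost?}

\begin{table}[t]
\centering
\caption{Lower bounds for online \DSN{} in terms of the number $k$ of demands.}
\label{tab:bounds}
\small
\begin{tabular}{@{}llll@{}}
\toprule
Reference & Lower bound & Assumption & Applies to \\
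\midrule
\cite{DM} & $k^{1/4-o(1)}$ & ETH & polynomial-time algorithms\\
\cite{MRS} & $\Omega(\sqrt k)$ & SPCH & fixed-parameter algorithms\\
\cite{Korman} & $\Omega(k)$ & none & all algorithms, $n=2^{\Theta(k)}$\\
\cite{HLMT} & $\exp(\Omega(\sqrt{\log k}))$ & none & all algorithms, $n=k^{O(1)}$\\
Theorem~\ref{thm:main} & $k^{1/5-\varepsilon}$ & none & all algorithms, $n=2^{\polylog k}$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Our contribution.}
The exponent is at least $1/5$; see Table~\ref{tab:bounds} for a comparison.

\begin{theorem}[Main theorem]
\label{thm:main}
For every $\varepsilon>0$ there is a constant $C$ such that, for infinitely many $k$, there is a unit-cost DAG $J$ on at most $2^{(\log k)^C}$ vertices for which the following holds. Every randomized online \DSN{} algorithm $\mathcal A$ has a fixed sequence $\sigma$ of $k$ demands on $J$ with
\[
 \E[\cost_{\mathcal A}(\sigma)]\ \ge\ k^{1/5-\varepsilon}\,\OPT_J(\sigma).
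\]
In particular, for every constant $\alpha<1/5$, no online algorithm is $k^{\alpha}\polylog n$-competitive, whatever its running time.
\end{theorem}

The lower bounds of~\cite{DK,DM,HLMT} are reductions from label-covering problems with binary constraints. The online problem of this kind used in~\cite{HLMT} is \emph{weighted online Min-Rep} (Definition~\ref{def:minrep}). Our second result shows that the square root is not the right answer for it.

\begin{theorem}[Min-Rep is below the square root]
\label{thm:minrep}
Weighted online Min-Rep with $n$ labels and positive integer costs has a randomized online algorithm whose competitive ratio on sequences of $k$ constraints, against an oblivious adversary, is
\[
 O\bigl(\min\{k^{1/3},\OPT^{1/2}\}\cdot\log^5 n\bigr).
\]
The algorithm is not claimed to run in polynomial time.
\end{theorem}

\paragraph{Our proof technique.}
As in~\cite{HLMT}, a hidden polynomial reveals one new value per round, and lines through the revealed point carry this information to all other points. To keep $k$ polynomial in the number of rounds, we use a code of nearly linear length. Its lines are so short that testing them one point at a time is useless. We therefore make each demand traverse a whole line. The difficulty is that a path forgets its history whenever it uses a shared edge. We store that history in a small number of copies of each shared edge, using the same coordinates both for a fingerprint of the line polynomial and for the identity of the demand.

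For Theorem~\ref{thm:minrep}, we show that Min-Rep reduces to online set cover and facility location once the optimal labels of a few random variables are known. We then treat every guess for these labels as an expert.

\paragraph{Consequences for other problems.}
The graph $J$ is layered, with all sources in the first layer and all sinks in the last. If directions are dropped, the shortest paths between the terminals of a requested pair are exactly its directed paths. So Theorem~\ref{thm:main} also holds for online pairwise distance preservers in \emph{undirected unweighted} graphs, as well as for the directed buy-at-bulk and pairwise spanner problems that contain \DSN.

The reduction of~\cite[Lemma~3.3]{HLMT} adds the same amount $3k$ to online and offline costs. Theorem~\ref{thm:minrep} therefore gives ratio $O(k^{1/3}\log^5 n)$ on every \DSN{} instance that it produces.

\paragraph{Outline.}
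Section~\ref{sec:overview} explains the ideas informally. Section~\ref{sec:prelim} fixes notation and proves two probabilistic lemmas. Section~\ref{sec:instance} builds the graph, and Section~\ref{sec:lower} proves Theorem~\ref{thm:main}. Section~\ref{sec:minrep} proves Theorem~\ref{thm:minrep} and does not depend on the lower bound.

\subsection{Related work}

\paragraph{Comparison with Hoppenworth, Long, Mahabadi, and Tarnawski.}
The hidden polynomial, the anchors, the notion of a prolific polynomial, and the charging by rounds and lines all come from~\cite{HLMT}. Their lines have more points than the target ratio, which permits a Johnson-type bound but makes $k$ superpolynomial in that ratio. Our lines have polylogarithmically many points, and interpolation replaces the Johnson bound. The new part is the network that tests a line.

\paragraph{Convexity and unique paths.}
Forcing a path to be straight by fixing a sum of squares goes back to Behrend~\cite{Behrend}. It is a standard tool in lower bounds for shortcut sets and reachability preservers~\cite{Hesse,HP,AB}. Tierno and Yang~\cite{TY} recently used such straight trajectories in a hardness reduction for reachability diameter. Our variant forces the slope of a trajectory while leaving its offset unknown to the demand, so that the offset can carry data.

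\paragraph{Sampling and experts.}
Theorem~\ref{thm:minrep} is an algorithmic counterpart of the sampling argument of Katz and Trevisan~\cite{KT} for locally decodable codes. Guessing the labels of a random sample is also familiar from dense optimization~\cite{AKK}. Combining online algorithms through experts with switching costs is due to Blum and Burch~\cite{BB}, and we use a lazy-leader version in the spirit of~\cite{KV}.

\section{Technical overview}
\label{sec:overview}

This section is informal. Write $R$ for the target ratio and ignore factors $R^{\varepsilon}$.

\paragraph{A short code.}
We use a polynomial with $R$ independent values on a domain of about $R$ points. In each of $R$ rounds, one value is revealed and about $R$ lines are tested. The optimum buys one value at each point, once. The algorithm should have to buy new values at most points in every round.

A demand alternates between \emph{line nodes}, which name a polynomial on the line, and \emph{point nodes}, which name a value at a point. Suppose its path names the same polynomial throughout. This polynomial passes through the newly revealed value, so it is very unlikely to agree with old purchases at many points. The path must then use many new point nodes.

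\paragraph{Fingerprints.}
Point nodes are shared between rounds, so a path could enter one with polynomial $g$ and leave with $g'$. To prevent this we make copies of each point node and route the path through a copy determined by a fingerprint of $g$. The algorithm can afford about $R$ polynomials on each side, which gives $R^2$ pairs. We therefore use $R^2$ fingerprint values. Each line is tested by many demands, called \emph{tracks}, with independent fingerprint functions. Buying a colliding pair for each track is then too expensive.

\paragraph{Offsets and slopes.}
The path must also remember its round and its track. We address the copies by three integer vectors, each with about $R$ values, and let each vector move along an arithmetic progression. The three progressions have six parameters. Two offsets hold the fingerprint, one slope holds the round, and the other three parameters hold the track. A small counter forces all three slopes. There are thus $R^3$ tracks per line, as many as there are copies of a point, and
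\[
 k\approx (R\text{ rounds})\cdot(R\text{ lines})\cdot(R^3\text{ tracks})=R^5.
\]
The optimum uses about $R^4$ nodes. We show that the algorithm needs about one node per demand. This also requires random shifts of the progressions, since otherwise the algorithm could pick fingerprints that steer many tracks through the same copies.

\paragraph{Why Min-Rep is easier.}
Suppose we knew the optimal labels of a random $1/R$ fraction of the right variables. Each left variable could then solve a set cover problem against its sampled neighbors. A new neighbor is sampled independently of the past. So the total cost of repairing the left solution, separately for every constraint, is only $R$ times the set cover cost. Choosing right labels against this left solution is a facility location problem.

If $k\le R^3$, we can pay for a label of cost below $\OPT/R^2$ at every constraint. The optimum has at most $R^2$ other labels, and the sample contains about $R$ of them. There are $n^{O(R)}$ guesses for these labels, and an experts algorithm needs to change its guess only $O(R\log n)$ times.

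\paragraph{Discussion and open problems.}
We do not determine the exponent for \DSN; it lies in $[1/5,1/2]$. Our graph has a node for every line polynomial and so has quasipolynomial size. Thus Theorem~\ref{thm:main} does not give a bound of $n^{\Omega(1)}$, nor does it improve~\cite{HLMT} as a function of $n$ alone. Theorem~\ref{thm:minrep} uses the binary structure of Min-Rep, and we do not know whether its bound holds for all \DSN{} instances.

\section{Preliminaries}
\label{sec:prelim}

A randomized algorithm is $\gamma$-competitive if its expected cost on every fixed sequence is at most $\gamma$ times the offline optimum. We write $[h]=\{1,\dots,h\}$, and $\|\cdot\|$ is the Euclidean norm.

\paragraph{Parameters.}
Throughout Sections~\ref{sec:prelim}--\ref{sec:lower}, $D\ge 18$ is a fixed integer and $m$ is sufficiently large in terms of $D$. Put
\[
 M=m^m,\qquad R=M^D,\qquad d=m^{D+1},\qquad h=2d.
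\]
Let $q$ be the power of two with $2d<q\le4d$, and put
\[
 N=q^m,\qquad k=NR^4.
\]
Since $N\le4^mMR\le M^2R$, we have
\begin{equation}
 k\le M^{5D+2}.
 \label{eq:k}
\end{equation}
Implicit constants may depend on $D$. We often use that any quantity of size $m^{O(1)}$ is at most $M$. Define two boxes of integer vectors,
\[
 Q=\{0,\dots,M-1\}^D,\qquad W=\{0,\dots,3hM-1\}^D,
\]
so that $|Q|=R$ and $|W|\le MR$. Rounds are indexed by the vectors $t\in Q$, in any fixed order.

\paragraph{Polynomials.}
Fix distinct nonzero $\theta_1,\dots,\theta_h\in\F_q$. Let $\K$ be the smallest extension field of $\F_q$ with
\begin{equation}
 |\K|\ge 2R\cdot2^hk^{d+1}.
 \label{eq:field}
\end{equation}
Let $\cG$ be the set of univariate polynomials over $\K$ of degree at most $d$. Both $\log|\K|$ and $\log|\cG|$ are $m^{O(1)}$.

Choose $\Gamma\subseteq\F_q$ of size $m^D$. The grid $\Gamma^m$ has $R$ points, which we call the \emph{anchors} $\alpha_t$, $t\in Q$. Let $\cP$ be the space of $m$-variate polynomials over $\K$ of degree less than $m^D$ in each variable.

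\begin{lemma}[Independent evaluations]
\label{lem:anchors}
If $P$ is uniform in $\cP$, then the values $b_t=P(\alpha_t)$ are independent and uniform in $\K$. For all $t\in Q$ and $v\in\F_q^m$, the polynomial $P_{t,v}(X)=P(\alpha_t+Xv)$ lies in $\cG$ and has $P_{t,v}(0)=b_t$.
\end{lemma}

\begin{proof}
Interpolating in one variable at a time shows that evaluation on $\Gamma^m$ is a bijection $\cP\to\K^R$. The total degree of $P$ is less than $m\cdot m^D=d$.
\end{proof}

\paragraph{Tracks, slots, and addresses.}
A \emph{track} is a triple $c=(j,a,y)\in Q^3$. A \emph{slot} is an element of $\cS=\{0,\dots,h\}\times W\times Q$. Track $c$ visits the slots
\[
 \slot_i(c)=(i,\ j+2ia,\ y),\qquad 0\le i\le h.
\]
A slot is visited by at most $R$ tracks, because the slot and $a$ determine the track.

A \emph{fingerprint} is a pair $\eta=(\eta',\eta'')\in Q^2$. The construction uses three families of tables:
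\[
 H_c:\cG\to Q^2\quad(c\in Q^3),\qquad
 \phi_i:Q^2\to Q,\quad \psi_i:Q^3\to Q\quad(i\in[h]).
\]
For $i\in[h]$, the $i$th \emph{address} of track $c=(j,a,y)$ in round $t$ with fingerprint $\eta$ is
\begin{equation}
 \pi_i(t,c,\eta)=
 \bigl(j+(2i-1)a,\ \ \eta'+iy+\phi_i(j,a),\ \ \eta''+it+\psi_i(c)\bigr)\in W^3.
 \label{eq:address}
\end{equation}

We choose the tables at random, using the following union bound.

\begin{lemma}[Union bound]
\label{lem:union}
Let $T\ge1$ be an integer and let $\mathcal U$ be a set with $\log_2(|\mathcal U|+1)\le M$. To each subset of $\mathcal U$ of size at most $T/M$, associate a family of at most $T$ independent events, each of probability at most $1/M$. With positive probability, fewer than $T/8$ events occur in every family.
\end{lemma}

\begin{proof}
There are at most $(|\mathcal U|+1)^{T/M}\le2^T$ families. Each fails with probability at most $2^TM^{-T/8}$, and $4^TM^{-T/8}<1$.
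\end{proof}

In each application below, $\log|\mathcal U|=m^{O(1)}$, so the condition on $\mathcal U$ holds.

\begin{lemma}[Few collisions]
\label{lem:collisions}
For $X\subseteq\cS\times\cG$, call a track $c$ \emph{$X$-ambiguous} if there are $i\in[h]$ and $g\ne g'$ with
\[
 (\slot_{i-1}(c),g)\in X,\qquad(\slot_i(c),g')\in X,\qquad H_c(g)=H_c(g').
\]
The tables $H_c$ can be chosen so that every $X$ with $|X|\le R^3/M^3$ has at most $R^3/4$ ambiguous tracks.
\end{lemma}

\begin{proof}
Choose all entries independently and uniformly. Fix $X$, and let the load of a track be the number of elements of $X$ whose slot it visits. The loads sum to at most $R|X|$, so at most $R^3/M^2$ tracks have load above $R/M$. Any other track is ambiguous with probability at most $(R/M)^2/R^2\le1/M$. These events are independent, since different tracks use different tables. Lemma~\ref{lem:union} with $T=R^3$ gives tables for which every such $X$ has at most $R^3/M^2+R^3/8\le R^3/4$ ambiguous tracks.
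\end{proof}

\begin{lemma}[Tracks cannot be concentrated]
\label{lem:spread}
For $Y\subseteq[h]\times W^3$, call a track $c$ \emph{$Y$-covered} if there are $t\in Q$ and $\eta\in Q^2$ such that $(i,\pi_i(t,c,\eta))\in Y$ for at least $d$ indices $i$. The tables $\phi_i,\psi_i$ can be chosen so that every $Y$ with $|Y|\le R^3/M^3$ covers at most $R^3/2$ tracks.
\end{lemma}

\begin{proof}
Let $Y_2$ be the set of triples $(i,p,p')$ with more than $R/M$ extensions $(i,p,p',p'')\in Y$. Let $Y_1$ be the set of pairs $(i,p)$ with more than $R/M$ extensions in $Y_2$. Then $|Y_2|\le R^2/M^2$ and $|Y_1|\le R/M$.

Suppose $t$ and $\eta$ witness that $c=(j,a,y)$ is covered, and write $\pi_i(t,c,\eta)=(p_i,p_i',p_i'')$. At least one of the following holds.
\begin{enumerate}
 \item For some $i$, $(i,p_i)\in Y_1$.
 \item For at least $d/2$ indices, $(i,p_i)\notin Y_1$ and $(i,p_i,p_i')\in Y_2$.
 \item For at least $d/2$ indices, $(i,p_i,p_i')\notin Y_2$ and $(i,p_i,p_i',p_i'')\in Y$.
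\end{enumerate}
Each pair $(i,p)$ arises from at most $R^2$ tracks, so case 1 accounts for at most $R^3/M$ tracks. For the other cases we use
\begin{equation}
 R^3\,2^hM^{-d/2}=M^{3D}\bigl(4/\sqrt M\bigr)^d\le1/M.
 \label{eq:tail}
\end{equation}

Choose the entries of the $\phi_i$ independently and uniformly. Fix a set $Y_2$ of at most $R^2/M^2$ triples, which determines $Y_1$, and fix $(j,a)$. For given $y$ and $\eta'$, the vectors $p_i'$ are independent, and each is uniform on $R$ values. So each index meets the condition of case 2 with probability at most $1/M$. By a union bound and~\eqref{eq:tail}, case 2 holds for some $y,\eta'$ with probability at most $1/M$. These events are independent for different $(j,a)$. Lemma~\ref{lem:union} with $T=R^2$ lets us fix the $\phi_i$ so that, for every $Y_2$, case 2 accounts for at most $R^2/8$ pairs $(j,a)$, hence at most $R^3/8$ tracks.

Now choose the entries of the $\psi_i$ independently and uniformly. Fix $Y$ and $c$. For given $t$ and $\eta$, the vectors $p_i,p_i'$ are fixed, while the $p_i''$ are independent and each is uniform on $R$ values. By~\eqref{eq:tail}, case 3 holds for some $t,\eta$ with probability at most $1/M$, independently for different $c$. Lemma~\ref{lem:union} with $T=R^3$ lets us fix the $\psi_i$ so that, for every $Y$, case 3 accounts for at most $R^3/8$ tracks. The three cases total at most $R^3/2$.
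\end{proof}

From now on, fix tables satisfying both lemmas. They are known to the algorithm.

\section{The hidden-polynomial network}
\label{sec:instance}

We first define a \emph{skeleton}, whose arcs have weights in $\mathbb Z^3$. These weights are not costs. The graph $J$ will keep their running sum in a counter.

\paragraph{Nodes and arcs.}
The skeleton has two kinds of nodes:
\begin{align*}
 &\Line(t,v,s,g) && (t\in Q,\ v\in\F_q^m,\ s\in\cS,\ g\in\cG),\\
 &\Point(i,x,\pi,z) && (i\in[h],\ x\in\F_q^m,\ \pi\in W^3,\ z\in\K).
\end{align*}
We call $z$ the \emph{value} of a point node.

Consider any tuple $(t,v,c,g)$ with $c=(j,a,y)$, and let $\eta=H_c(g)$. For each $i\in[h]$, the tuple \emph{generates} the two arcs
\begin{equation}
\begin{aligned}
 \Line(t,v,\slot_{i-1}(c),g)
 &\longrightarrow\Point\bigl(i,\ \alpha_t+\theta_iv,\ \pi_i(t,c,\eta),\ g(\theta_i)\bigr)\\
 &\longrightarrow\Line(t,v,\slot_i(c),g).
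\end{aligned}
\label{eq:arcs}
\end{equation}
With $\xi=\eta'+iy$ and $\zeta=\eta''+it$, their respective weights are
\begin{equation}
 \bigl(\|a\|^2,\ 2y\cdot\xi,\ 2t\cdot\zeta\bigr)
 \quad\text{and}\quad
 \bigl(\|a\|^2,\ -2y\cdot\xi-\|y\|^2,\ -2t\cdot\zeta-\|t\|^2\bigr).
 \label{eq:weights}
\end{equation}
The $2h$ arcs generated by one tuple form a path of total weight
\[
 w(t,c)=\bigl(2h\|a\|^2,\ -h\|y\|^2,\ -h\|t\|^2\bigr),
\]
which does not depend on $g$. Every prefix of this path has a weight whose entries are $O(hM^2)$ in absolute value. All these prefix weights therefore lie in $I=\{-M^3,\dots,M^3\}^3$. Note that $|I|\le M^{10}$.

\paragraph{The graph $J$.}
For every node $u$ and every $r\in I$, create a private directed path of $R$ edges, the \emph{chain} $C(u,r)$. For every arc $u\to u'$ of weight $w$, and whenever $r,r+w\in I$, add an edge from the end of $C(u,r)$ to the start of $C(u',r+w)$.

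For every $t\in Q$, $b\in\K$, $v\in\F_q^m$, and track $c$, create a private source and a private sink. This pair is the \emph{demand} $(t,b,v,c)$. For every $g\in\cG$ with $g(0)=b$, add edges
\begin{align*}
 \text{source}&\longrightarrow\text{start of }C\bigl(\Line(t,v,\slot_0(c),g),\,0\bigr),\\
 \text{end of }C\bigl(\Line(t,v,\slot_h(c),g),\,w(t,c)\bigr)&\longrightarrow\text{sink}.
\end{align*}
Every edge costs $1$. Put line nodes with slot index $i$ at level $2i$, and point nodes with index $i$ at level $2i-1$. Every arc then goes up exactly one level, so $J$ is a layered DAG.

\paragraph{The online demand sequence.}
For $P\in\cP$, the sequence $\sigma(P)$ has one round for each $t\in Q$. Round $t$ presents the demands $(t,b_t,v,c)$ for all $v$ and $c$, in a fixed order, where $b_t=P(\alpha_t)$. The total number of demands is $R\cdot N\cdot R^3=k$.

\paragraph{Properties of the instance.}
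The hidden polynomial gives a cheap solution.

\begin{lemma}[Offline optimum]
\label{lem:offline}
For every $P\in\cP$, we have $\OPT_J(\sigma(P))\le3M^{14}k$.
\end{lemma}

\begin{proof}
Serve $(t,b_t,v,c)$ along the path generated by $(t,v,c,P_{t,v})$, with the counter equal to the weight traversed so far. This is a source--sink path in $J$.

The line nodes used have the form $\Line(t,v,s,P_{t,v})$. There are at most $RN(h+1)|W|R\le M^2NR^3$ of them. The point nodes used have the form $\Point(i,x,\pi,P(x))$. There are at most $hN|W|^3\le M^4NR^3$ of them. All chains of all these nodes cost at most
\[
 2M^4NR^3\cdot|I|\cdot R\le2M^{14}k.
\]
Each demand uses $2h+2\le M$ edges outside the chains.
\end{proof}

The next lemma is the heart of the construction. A path may combine arcs generated by different tuples, but it can change only its polynomial, and only without changing the fingerprint.

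\begin{lemma}[Rigidity]
\label{lem:rigid}
Consider any path in $J$ from the source to the sink of a demand $(t,b,v,c)$. There are $g_0,\dots,g_h\in\cG$ with $g_0(0)=b$, all having the same fingerprint $\eta=H_c(g_i)$, such that the path contains a full chain of each of the nodes
\begin{align*}
 &\Line(t,v,\slot_i(c),g_i) && (0\le i\le h),\\
 &\Point\bigl(i,\alpha_t+\theta_iv,\pi_i(t,c,\eta),g_i(\theta_i)\bigr) && (1\le i\le h).
\end{align*}
\end{lemma}

\begin{proof}
Write $c=(j,a,y)$. A chain can be entered only at its start and left only at its end. So the path projects to a skeleton path with $2h$ arcs and total weight $w(t,c)$. Choose a generating tuple for each arc.

\emph{Step 1: all arcs use $j$ and $a$.}
Define the location of a line node as the middle entry of its slot, and that of a point node as the first entry of its address. If the track of the $e$th arc begins with $(j_e,a_e)$, then this arc goes from location $j_e+(e-1)a_e$ to location $j_e+ea_e$. The whole path goes from $j$ to $j+2ha$, so $\sum_ea_e=2ha$. The first entry of the total weight gives $\sum_e\|a_e\|^2=2h\|a\|^2$. Hence
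\[
 \sum_{e=1}^{2h}\|a_e-a\|^2=2h\|a\|^2-4h\|a\|^2+2h\|a\|^2=0.
\]
Thus $a_e=a$ for all $e$. The location after $e$ arcs is then $j+ea$, so $j_e=j$ as well.

We may now write the line node at level $2i$ as $\Line(t_i,v_i,(i,j+2ia,y_i),g_i)$. The path arcs incident to it are generated by $(t_i,v_i,(j,a,y_i),g_i)$. The edges at the source and sink ensure that $(t_i,v_i,y_i)=(t,v,y)$ for $i\in\{0,h\}$, and that $g_0(0)=b$.

\emph{Step 2: all $y_i$ equal $y$.}
The two arcs at the $i$th point node have the same address and use the same shift $\phi_i(j,a)$. By~\eqref{eq:address} they have the same vector $\xi$, which we call $\xi_i$. For $1\le i<h$, the two arcs at line node $i$ have the same generator, so $\xi_{i+1}-\xi_i=y_i$. By~\eqref{eq:weights}, the second entry of the total weight is
\begin{align*}
 \sum_{i=1}^h\bigl(2y_{i-1}\cdot\xi_i-2y_i\cdot\xi_i-\|y_i\|^2\bigr)
 &=-2y\cdot(\xi_h-\xi_1)-\|y\|^2+\sum_{i=1}^{h-1}\|y_i\|^2\\
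 &=\sum_{i=1}^{h-1}\|y_i-y\|^2-h\|y\|^2.
\end{align*}
The last equality uses $\xi_h-\xi_1=\sum_{i=1}^{h-1}y_i$. This entry must equal $-h\|y\|^2$, so every $y_i$ equals $y$.

\emph{Step 3: all $t_i$ equal $t$.}
Every arc is now known to have track $c$. The two arcs at the $i$th point node therefore use the same shift $\psi_i(c)$ and have the same vector $\zeta$, say $\zeta_i$. Also $\zeta_{i+1}-\zeta_i=t_i$ for $1\le i<h$. The computation of Step 2, applied to the third entry of the weight, gives $t_i=t$ for all $i$.

Finally, compare the two descriptions~\eqref{eq:arcs} of the $i$th point node. They give $\alpha_t+\theta_iv_{i-1}=\alpha_t+\theta_iv_i$, so $v_{i-1}=v_i$ because $\theta_i\ne0$. They also give $\pi_i(t,c,H_c(g_{i-1}))=\pi_i(t,c,H_c(g_i))$, so $H_c(g_{i-1})=H_c(g_i)$.
\end{proof}

\section{The lower bound}
\label{sec:lower}

Fix a deterministic online algorithm and draw $P$ uniformly from $\cP$. The algorithm \emph{owns} a node once it has bought some chain of that node in full. Its cost is at least $R$ times the number of nodes it owns.

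\begin{definition}[Prolific polynomials and predicted rounds]
Let $O_t\subseteq\K$ be the set of values of the point nodes owned before round $t$. A polynomial $g\in\cG$ is \emph{$t$-prolific} if $g(\theta_i)\in O_t$ for more than $d$ indices $i\in[h]$. Round $t$ is \emph{predicted} if $|O_t|\le k$ and some $t$-prolific $g$ has $g(0)=b_t$.
\end{definition}

\begin{lemma}[Rounds are rarely predicted]
\label{lem:predict}
With probability at least $1/2$, no round is predicted.
\end{lemma}

\begin{proof}
Condition on the anchor values of the rounds before $t$. They determine $O_t$, and $b_t$ is still uniform by Lemma~\ref{lem:anchors}. A prolific polynomial is determined by $d+1$ indices and its values there, which lie in $O_t$. If $|O_t|\le k$, there are thus at most $2^hk^{d+1}$ prolific polynomials. By~\eqref{eq:field}, round $t$ is predicted with probability at most $1/(2R)$. Sum over the $R$ rounds.
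\end{proof}

To each pair $(t,v)\in Q\times\F_q^m$ we \emph{charge} two sets of nodes:
\begin{itemize}
 \item the nodes $\Line(t,v,s,g)$ owned at the end of round $t$;
 \item the nodes $\Point(i,\alpha_t+\theta_iv,\pi,z)$ that first become owned during round $t$.
\end{itemize}
No node is charged twice. A line node names its pair. A point node $\Point(i,x,\pi,z)$ first becomes owned in only one round $t$, and then $v=(x-\alpha_t)/\theta_i$.

\begin{lemma}[Cost of one line]
\label{lem:line}
Suppose no $t$-prolific polynomial has $g(0)=b_t$. Then, for every $v\in\F_q^m$, more than $R^3/M^3$ nodes are charged to $(t,v)$.
\end{lemma}

\begin{proof}
Suppose not. Let $X$ be the set of pairs $(s,g)$ of the charged line nodes, and let $Y$ be the set of pairs $(i,\pi)$ of the charged point nodes. Both sets have size at most $R^3/M^3$. By Lemmas~\ref{lem:collisions} and~\ref{lem:spread}, some track $c$ is neither $X$-ambiguous nor $Y$-covered.

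By the end of round $t$ the algorithm has bought a path for the demand $(t,b_t,v,c)$. Let $g_0,\dots,g_h$ and $\eta$ be given by Lemma~\ref{lem:rigid}. Each pair $(\slot_i(c),g_i)$ lies in $X$, and all the $g_i$ have the same fingerprint. Since $c$ is not ambiguous, they are all equal to one polynomial $g$.

We have $g(0)=b_t$, so $g$ is not prolific. Hence $g(\theta_i)\notin O_t$ for at least $h-d=d$ indices $i$. For each of these, the $i$th point node of the path was not owned before round $t$, and so $(i,\pi_i(t,c,\eta))\in Y$. This says that $c$ is $Y$-covered, a contradiction.
\end{proof}

\begin{proposition}[Distributional lower bound]
\label{prop:dist}
Every deterministic online algorithm has expected cost at least $Rk/(2M^3)$ on $\sigma(P)$.
\end{proposition}

\begin{proof}
Suppose no round is predicted. If $|O_t|>k$ for some $t$, the algorithm owns more than $k$ nodes. Otherwise Lemma~\ref{lem:line} applies to all $RN$ pairs $(t,v)$, and it owns at least $RN\cdot R^3/M^3=k/M^3$ nodes. In both cases it pays at least $Rk/M^3$. Apply Lemma~\ref{lem:predict}.
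\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $D\ge18$ with $(D-18)/(5D+2)\ge1/5-\varepsilon$. Given a randomized algorithm $\mathcal A$, apply Proposition~\ref{prop:dist} to each setting of its random tape and average. This gives a fixed $P^*\in\cP$ with $\E[\cost_{\mathcal A}(\sigma(P^*))]\ge Rk/(2M^3)$. By Lemma~\ref{lem:offline} and~\eqref{eq:k},
\[
 \frac{\E[\cost_{\mathcal A}(\sigma(P^*))]}{\OPT_J(\sigma(P^*))}
 \ \ge\ \frac{R}{6M^{17}}\ \ge\ M^{D-18}\ \ge\ k^{(D-18)/(5D+2)}\ \ge\ k^{1/5-\varepsilon}.
\]
The graph has at most $M^{O(1)}|\cG|$ vertices, so $\log|V(J)|=m^{O(1)}$. Since $m\le\log k$, this is at most $(\log k)^C$ for some $C=C(\varepsilon)$. In particular, $\polylog|V(J)|=k^{o(1)}$, which gives the last assertion of the theorem.
\end{proof}

\section{The upper bound for Min-Rep}
\label{sec:minrep}

The notation of this section is independent of the preceding ones.

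\begin{definition}[Weighted online Min-Rep~\cite{HLMT}]
\label{def:minrep}
There are left variables and right variables. Each variable has its own set of labels, and label $\lambda$ has a positive integer cost $c(\lambda)$. There are $n$ labels in total. A constraint joins a left variable $u$ to a right variable $v$ and specifies a nonempty set of \emph{compatible} pairs of their labels. Each pair $(u,v)$ has at most one constraint. When a constraint arrives, the algorithm must irrevocably buy labels so that it owns a compatible pair.
\end{definition}

Repeated arrivals can be ignored, so $k\le n^2$. We use one known result. In \emph{online non-metric facility location}, the facilities and their nonnegative opening costs are given. Each client arrives with a connection cost in $[0,\infty]$ to every facility and must be connected to an open one. Online weighted set cover is the case where all connection costs are $0$ or $\infty$.

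\begin{theorem}[Alon, Awerbuch, Azar, Buchbinder, and Naor~\cite{AAABN}; see also {\cite[Section~1]{BFS}}]
\label{thm:fl}
Online non-metric facility location with at most $f\ge2$ facilities and at most $\ell\ge2$ arriving clients has a randomized $O(\log f\log\ell)$-competitive algorithm against an oblivious adversary.
\end{theorem}

Let $\gamma=O(\log^2n)$, with $\gamma\ge1$, bound this ratio for $n$ facilities and $n^2$ clients.

Fix positive integers $B$ and $\rho$. A constraint sequence is \emph{admissible} if its optimum is at most $B$, and either it has at most $\rho^3$ constraints or $B\le\rho^2$. A right label is \emph{cheap} if it costs less than $B/\rho^2$. On an admissible sequence, buying one cheap label per constraint costs at most $\rho B$ in total. Indeed, if $B\le\rho^2$ there are no cheap labels at all.

\paragraph{The experts.}
Put each right variable into a set $T$ independently with probability $1/\rho$. For a set $Z$ of right labels, let $Z_v^+$ be the set of labels of $v$ that lie in $Z$ or are cheap.

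\emph{Expert $Z$} simulates several copies of the algorithm of Theorem~\ref{thm:fl}, with independent random tapes. All experts use the same $T$ and the same tapes. For each left variable $u$ there is a set cover copy, whose sets are the labels of $u$. Let $S_u$ be the labels it has bought so far. There is also one facility location copy, whose facilities are the right labels. Cheap labels open for free, and the others open at their true cost.

When the constraint $e=(u,v)$ arrives, the expert does the following.
\begin{enumerate}
 \item For a label $\mu$ of $v$, let $\delta_e(\mu)$ be $0$ if $\mu$ is compatible with a label in $S_u$. Otherwise let it be the least cost of a label of $u$ compatible with $\mu$. Set $\delta_e(\mu)=\infty$ if there is no such label or if $\mu$ does not belong to $v$. Give the facility location copy a client with connection costs $\delta_e(\mu)/\rho$. Let $\mu_e$ be the facility that serves it.
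 \item If $v\in T$, give the set cover copy of $u$ an element covered by exactly the labels compatible with some member of $Z_v^+$. Skip this step if there are none.
\end{enumerate}
The expert's \emph{stock} consists of all the sets $S_u$ and all open facilities that are not cheap. Its \emph{fee} for $e$ is $\delta_e(\mu_e)$, plus $c(\mu_e)$ if $\mu_e$ is cheap. An algorithm that owns the stock can satisfy $e$ by paying at most the fee.

Put $\beta=16\gamma^2B$. An expert is \emph{alive} while its stock costs at most $\beta$ and its fees total at most $\rho\beta$. Let $\mathcal Z$ be the family of experts with $|Z|\le4\rho$, so that $|\mathcal Z|\le(n+1)^{4\rho}$.

\begin{lemma}[Some expert survives]
\label{lem:survive}
On any fixed admissible sequence, with probability at least $1/2$, some expert in $\mathcal Z$ stays alive to the end.
\end{lemma}

\begin{proof}
Fix an optimal label set $F$. It has at most $\rho^2$ right labels that are not cheap. Let $Z$ consist of those whose variable lies in $T$. Then $\E|Z|\le\rho$, so $Z\in\mathcal Z$ with probability at least $3/4$. We analyze expert $Z$ whether or not this event holds. Let $F_v^+$ be the set of labels of $v$ that lie in $F$ or are cheap. It does not depend on $T$, and $Z_v^+=F_v^+$ whenever $v\in T$.

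Given $T$, the input of each set cover copy is fixed, and $F$ covers it. So these copies have total expected cost at most $\gamma B$.

For a constraint $e=(u,v)$, put $a_e=\min_{\mu\in F_v^+}\delta_e(\mu)$. This number is determined by the state of $S_u$ just before $e$. That state depends only on the tape of $u$ and on which earlier neighbors of $u$ lie in $T$. None of those neighbors is $v$, so $a_e$ is independent of the event $v\in T$. If $v\in T$, the set cover copy of $u$ pays at least $a_e$ in step 2. Therefore
\[
 \frac1\rho\,\E\sum_ea_e
 =\E\sum_{e=(u,v)}a_e\,\mathbf 1[v\in T]\le\gamma B.
\]

Given $T$ and the set cover tapes, the input of the facility location copy is fixed. Opening the cheap labels and the right labels of $F$ gives a solution of cost at most $B+\sum_ea_e/\rho$. So this copy has expected cost at most $\gamma(1+\gamma)B$. Cheap labels add at most $\rho B$ to the fees. Altogether,
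\[
 \E\Bigl[\text{cost of stock}+\frac{\text{total fees}}{\rho}\Bigr]
 \le\gamma B+\gamma(1+\gamma)B+B\le\frac\beta4.
\]
By Markov's inequality, the expert stays alive with probability at least $3/4$. A union bound finishes the proof.
\end{proof}

\begin{lemma}[Following the experts]
\label{lem:follow}
There is an online procedure that serves an admissible sequence until it ends or the last expert in $\mathcal Z$ dies, including the constraint on which that happens. Its expected cost is $O(\rho\beta\log n)$.
\end{lemma}

\begin{proof}
Condition on $T$ and the tapes. Give a living expert with total fees $x$ the weight $w_Z=2^{-\lfloor x/\beta\rfloor}\ge2^{-\rho}$, and give a dead expert weight $0$. Let $\Phi=\sum_{Z\in\mathcal Z}w_Z$. Weights never increase.

At the start, draw independent exponential variables $X_Z$ of mean one. Before each constraint, the \emph{leader} is the living expert that minimizes $X_Z/w_Z$. Thus $Z$ leads with probability $w_Z/\Phi$. Simulate all experts on the constraint. If the leader's weight does not change, buy its stock and pay its fee. Otherwise buy a cheapest compatible pair, which costs at most $B$.

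A \emph{stage} of $Z$ is a maximal interval of constraints before each of which $Z$ has the same positive weight. Over the part of a stage in which $Z$ leads, we pay at most $\beta$ for stock, at most $\beta$ in fees, and at most $B$ for its last constraint. During a stage, $X_Z/w_Z$ is constant and the other experts' ratios can only increase. So if $Z$ leads at any time in the stage, it leads at the last constraint of the stage. The expected number of stages that we pay for is therefore the sum, over all stages, of $w_Z/\Phi$ just before that constraint.

The stages that end at the final served constraint contribute at most $1$. At any earlier constraint, each expert whose stage ends loses at least half of its weight. If the total weight falls there from $\Phi$ to $\Phi'$, these stages contribute at most $2(\Phi-\Phi')/\Phi\le2\ln(\Phi/\Phi')$. Initially $\Phi=|\mathcal Z|$, and just before the final served constraint $\Phi\ge2^{-\rho}$. The whole sum is at most
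\[
 1+2\ln\bigl(2^\rho|\mathcal Z|\bigr)=O(\rho\log n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minrep}]
When the $i$th constraint arrives, compute the optimum of the first $i$ constraints, and let $B$ be the least power of two that is at least this value. Let $\rho$ be the least power of two that is at least $\min\{i^{1/3},B^{1/2}\}$. Both parameters are nondecreasing. A \emph{phase} is a maximal interval on which they are constant. The phases depend only on the input, and every suffix of a phase is admissible for its parameters.

In each phase, run the procedure of Lemma~\ref{lem:follow} on the constraints of that phase. If all experts die, restart it on the remaining constraints with fresh randomness. Conditional on its starting point, a run has expected cost $O(\rho\beta\log n)$, and by Lemma~\ref{lem:survive} it finishes the phase with probability at least $1/2$. So a phase has expected cost $O(\rho B\log^5n)$.

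The product $\rho B$ at least doubles from one phase to the next. In the last phase, $B\le2\OPT$ and $\rho=O(\min\{k^{1/3},\OPT^{1/2}\})$. Summing the geometric series proves the theorem.
\end{proof}

\section*{AI Disclosure}
The proofs and text of this paper were produced by an AI system. They have not been independently verified.

\end{document}
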